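# The sharp relation between the stochastic maximum principle and dynamic programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Along an optimal trajectory, the adjoint processes $(p,q,P)$ yield a parabolic superjet of the value function. This is due to Zhou for SDEs and to Stannat and Wessels for semilinear SPDEs on an interval. Their jet contains a correction term, so in general it fails the hypothesis of the verification theorem. We remove this term. We show that $P$ can be replaced by an explicit Schur complement, and the time component by its least possible value. The new jet is two-sided in time, and the result holds in every space dimension. We deduce a strict strengthening of Peng's maximum principle, and a verification criterion that is necessary and sufficient without any regularity hypothesis on the value function.

## 1. Setting and results

### 1.1. The problem

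Let $d\ge0$ and $n\ge1$. For $d\ge1$, let $\Lambda\subset\mathbb R^d$ be bounded and open, $H=L^2(\Lambda;\mathbb R^n)$, $H^1=H^1_0(\Lambda;\mathbb R^n)$, and let $\Delta$ be the Dirichlet Laplacian. For $d=0$, let $\Lambda$ be a point, $\Delta=0$ and $H=H^1=\mathbb R^n$. This is the case of SDEs.

Write $H^{-1}$ for the dual of $H^1$ and $\|y\|_{\pm1}=\|(1-\Delta)^{\pm1/2}y\|$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ also denote Hilbert–Schmidt norms and products. Let $W$ be a cylindrical Wiener process on a separable Hilbert space $\Xi$, realised on canonical space. Let $U$ be a nonempty subset of a separable Banach space.

Throughout we make the following assumption, which for $d=n=1$ is that of [SW].

**(A)** The maps $b:\mathbb R^n\times U\to\mathbb R^n$, $\sigma:\mathbb R^n\times U\to L_2(\Xi,\mathbb R^n)$, $l:\mathbb R^n\times U\to\mathbb R$ and $h:\mathbb R^n\to\mathbb R$ are twice differentiable in $x$, and are continuous together with these derivatives. The derivatives $b_x,\sigma_x,b_{xx},\sigma_{xx},l_{xx},h_{xx}$ are bounded, and
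$$|b|+|\sigma|+|l_x|\le C(1+|x|+|a|),\qquad |l|\le C(1+|x|^2+|a|^2).$$

Let $B,\Sigma$ be the Nemytskii operators of $b,\sigma$. Put $L(x,a)=\int_\Lambda l(x(\lambda),a)\,d\lambda$ and $\Phi(x)=\int_\Lambda h(x(\lambda))\,d\lambda$. The state, cost and value function are
$$dX_r=(\Delta X_r+B(X_r,u_r))\,dr+\Sigma(X_r,u_r)\,dW_r,\qquad X_s=x\in H,$$
$$J(s,x;u)=\mathbb E\Big[\int_s^TL(X_r,u_r)\,dr+\Phi(X_T)\Big],\qquad V(s,x)=\inf_uJ(s,x;u)\in[-\infty,\infty).$$
Admissible controls are $U$-valued, predictable for the increments of $W$ after time $s$, and satisfy $\mathbb E\int_s^T|u_r|^k\,dr<\infty$ for all $k$. The class used in [SW] gives the same $V$: its controls are functionals of the Wiener process, and ours can be truncated.

The superjet $D^{1,2,+}_{t,x}V(t,x)$ consists of the triples $(G,\pi,S)$, with $G\in\mathbb R$, $\pi\in H$ and $S$ bounded and symmetric, such that
$$V(t+\tau,x+z)\le V(t,x)+G\tau+\langle\pi,z\rangle+\tfrac12\langle Sz,z\rangle+o(|\tau|+\|z\|^2).$$
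Requiring this only for $\tau\ge0$ defines the larger set $D^{1,2,+}_{t+,x}V(t,x)$. The Hamiltonian is
$$\mathcal H(x,a,\pi,S)=L(x,a)+\langle\pi,B(x,a)\rangle+\tfrac12\operatorname{tr}\big(\Sigma(x,a)^*S\,\Sigma(x,a)\big).$$

The first adjoint pair is the solution $(p,q)\in L^2([s,T]\times\Omega;H^1\times L_2(\Xi,H))$ of
$$dp_r=-(\Delta p_r+\psi_r'(X_r))\,dr+q_r\,dW_r,\qquad p_T=h_x(X_T),$$
where, pointwise in $\lambda$,
$$\psi_r(y)=l(y,u_r)+p_r\cdot b(y,u_r)+\langle q_r,\sigma(y,u_r)\rangle .$$
Let $\eta^z$ solve the linearised equation
$$d\eta=(\Delta\eta+b_x(X,u)\eta)\,dr+\sigma_x(X,u)\eta\,dW,\qquad \eta_t=z.$$
Writing $\mathbb E_t$ for conditional expectation, define the second adjoint process by
$$\langle P_tz,z'\rangle=\mathbb E_t\Big[\int_t^T\!\!\int_\Lambda\psi_r''(X_r)(\eta^z_r,\eta^{z'}_r)+\int_\Lambda h_{xx}(X_T)(\eta^z_T,\eta^{z'}_T)\Big].\tag{1}$$
This is the definition of [FHT, DM]. Itô's formula for $\eta^z\otimes\eta^z$ identifies it with Peng's process when $d=0$, and with the process of [SW] when $d=n=1$. In Section 3 we prove that $P_t$ is a compact operator on $H$ for $s<t<T$, in every dimension.

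Abbreviate $L_t=L(X_t,u_t)$, and likewise $B_t$ and $\Sigma_t$. Set
$$R_t=P_t\Sigma_t-q_t,\qquad \Gamma_t=\Sigma_t^*R_t,$$
$$G_t=-\langle\Delta X_t+B_t,p_t\rangle-L_t-\tfrac12\operatorname{tr}(\Sigma_t^*q_t).$$
For $a\in U$, put $D_t^a=\Sigma(X_t,a)-\Sigma_t$ and
$$\mathfrak p_t(a)=L(X_t,a)-L_t+\langle p_t,B(X_t,a)-B_t\rangle+\langle q_t,D_t^a\rangle+\tfrac12\langle P_tD_t^a,D_t^a\rangle .$$

### 1.2. What was known

Let $u$ be optimal. Peng's maximum principle states that $\mathfrak p_t(a)\ge0$. See [P], and [FHT, SW0] for SPDEs.

In our notation, the main necessary condition of Stannat and Wessels [SW, Theorem 3.1 and §3.4], for $d=n=1$, is
$$\big(G_t+\tfrac12\operatorname{tr}\Gamma_t,\;p_t,\;P_t\big)\in D^{1,2,+}_{t+,x}V(t,X_t),\qquad \operatorname{tr}\Gamma_t\ge0.\tag{2}$$
For $d=0$ this goes back to Zhou [Z]; see [YZ, Chapter 5]. Chen and Lü [CL1] treat evolution equations with twice Fréchet differentiable coefficients, a condition that generally fails for Nemytskii operators. Other work covers recursive costs [NSW, R1], random coefficients [GL] and risk-sensitive costs [R2]. These papers enlarge the class of models, but their second-order inclusions still use $P_t$.

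The nonsmooth verification theorems [ZYL, GSZ, SW, CL2] give optimality if there are superjets $(G,\pi,S)$ along $X$ whose *defect*
$$G+\langle\Delta X_t,\pi\rangle+\mathcal H(X_t,u_t,\pi,S)\tag{3}$$
has nonpositive expected integral. For SPDEs, [SW, Theorem 4.1] assumes that $V$ is uniformly semiconcave and one-sidedly Lipschitz in time, and that $\Sigma$ preserves $H^1_0$. The result of [CL2] assumes $\Delta X\in L^2([s,T]\times\Omega;H)$.

The jet in (2) has defect $\operatorname{tr}\Gamma_t$, which is positive even in the simplest linear-quadratic problem. So the known necessary condition and the known sufficient condition do not meet.

### 1.3. New results

**Theorem 1.** *Assume (A) and let $u$ be optimal for $(s,x)$. For a.e. $t\in(s,T)$, almost surely, the following hold.*

**(i)** *$\Sigma_t^*q_t$ is symmetric, and $\Gamma_t\ge0$ as an operator.*

**(ii)** *For every $\varepsilon>0$, let $P_t^\varepsilon=P_t-R_t(\Gamma_t+\varepsilon)^{-1}R_t^*$. Then*
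$$(G_t,\;p_t,\;P^\varepsilon_t)\in D^{1,2,+}_{t,x}V(t,X_t),$$
*and the defect of this jet tends to $0$ as $\varepsilon\downarrow0$. If $\Gamma_t$ has finite rank (for instance if $d=0$ or $\dim\Xi<\infty$), the inclusion also holds with $P_t^0=P_t-R_t\Gamma_t^+R_t^*$, and the defect is then $0$. Here $\Gamma_t^+$ is the Moore–Penrose inverse.*

**(iii)** *(Sharpness.) If $(G',\pi,S)\in D^{1,2,+}_{t+,x}V(t,X_t)$, then $\Sigma_t^*\pi=\Sigma_t^*p_t$. If moreover $\pi=p_t$, then*
$$G'\ge G_t,\qquad \Sigma_t^*S\,\Sigma_t\ \ge\ \Sigma_t^*q_t=\lim_{\varepsilon\downarrow0}\Sigma_t^*P_t^\varepsilon\Sigma_t .$$

**(iv)** *(Strengthened maximum principle.) For all $a\in U$,*
$$\mathfrak p_t(a)\ \ge\ \tfrac12\sup_{\varepsilon>0}\big\|(\Gamma_t+\varepsilon)^{-1/2}R_t^*D_t^a\big\|^2 .$$

Since $P_t^\varepsilon\le P_t$ and $\operatorname{tr}\Gamma_t\ge0$, Theorem 1 contains (2). It also sharpens the subjet inclusion of [SW]: by (ii), every right subjet $(G',\pi,S)$ satisfies $G'\le G_t$, $\pi=p_t$ and $S\le P_t^\varepsilon$.

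If $d=0$ and $\Sigma_t$ is onto, then $P_t^0\Sigma_t=q_t$. This is a nonsmooth form of Bensoussan's identity $q=D^2V\,\Sigma$. In that case (ii) and (iii) determine the whole right superjet:
$$D^{1,2,+}_{t+,x}V(t,X_t)=[G_t,\infty)\times\{p_t\}\times\{S:\ S\ge q_t\Sigma_t^*(\Sigma_t\Sigma_t^*)^{-1}\}.$$

**Theorem 2.** *Assume (A), let $U$ be bounded, and let $\Lambda$ be Lipschitz if $d\ge1$. An admissible control $u$ is optimal if and only if, for a.e. $t$, almost surely,*
$$\inf\Big\{G+\langle\Delta X_t,\pi\rangle+\mathcal H(X_t,u_t,\pi,S):\ (G,\pi,S)\in D^{1,2,+}_{t+,x}V(t,X_t),\ \pi\in H^1\Big\}\le0.\tag{4}$$

To my knowledge, Theorem 1 and the necessity in Theorem 2 are new even for SDEs. Both theorems concern the class (A). They do not cover the general semigroups of [CL1] or the merely Lipschitz coefficients allowed in [SW, Theorem 4.1].

The proofs of (2) perturb the initial point and keep the control fixed. We use instead that every scenario of the noise on $[t,t+\delta^2]$ supplies its own continuation of the optimal control. Each continuation gives a paraboloid touching $V(t+\delta^2,\cdot)$ from above, and the lower envelope of these paraboloids is the Schur complement. The use of small-time double stochastic integrals is in the spirit of [CST].

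### 1.4. The improvements are strict

Both examples have $d=0$, $n=1$ and $\Xi=\mathbb R$.

*Example 1.* Take $dX=u\,dt+dW$, $U=\mathbb R$, $l=a^2/2$ and $h=x^2/2$. With $k(t)=(1+T-t)^{-1}$, we have $V=\frac12kx^2-\frac12\log k$, $p=kX$, $q=k$, $P=1$ and $\Gamma=1-k>0$. Formula (2) gives the jet $(V_t+\frac12(1-k),V_x,1)$. Theorem 1 gives exactly $(V_t,V_x,V_{xx})$.

*Example 2.* Take $U=\{(0,0),(\pm1,0),(0,1)\}$, $b=a_1$, $\sigma=a_2$, $l=|a|^2$, $h=-x^2/2$, $[s,T]=[0,2]$ and $x=0$. Let $u=(0,0)$ on $[0,1]$ and $u=(-\operatorname{sign}W_1,0)$ afterwards.

Then $p_t=\mathbb E_t\operatorname{sign}W_1$ and $P=-1$. Also $q_t>0$ for $t<1$, and $q_t=0$ for $t>1$. Hence
$$\mathfrak p_t(a)=|a|^2+p_ta_1+q_ta_2-a_2^2/2\ge0,$$
so Peng's principle holds. However, for $t<1$ and $a=(0,1)$, the right side of (iv) is $\sup_\varepsilon q_t^2/(2\varepsilon)=\infty$. Thus (iv) rejects $u$. Indeed, $u$ costs $1/2$, while the zero control costs $0$.

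## 2. Preliminaries

We use the standard well-posedness theory, energy estimates, mild formula and Itô formula for variational solutions; see [LR] and [SW, §2]. Let $e_j$ be the orthonormal eigenfunctions of $\Delta$, and let $\Pi_N$ be the projection onto the first $N$ of them.

**Freezing.** Fix a triple $(t,x,u)$ and $r\ge t$. Wiener space is the product of the path up to $r$ and the later increments. Freezing the first factor gives, for a.e. $\omega$, an admissible control $u^{r,\omega}$ on $[r,T]$. The frozen processes $X,p,q$ are the state and adjoint pair of the *frozen triple* $(r,X_r(\omega),u^{r,\omega})$, and $\mathbb E_r$ becomes ordinary expectation; cf. [FGS, §2.3].

Each $J(r,\cdot\,;u)$ is continuous and $H$ is separable. Hence $V(r,\cdot)=\inf_jJ(r,\cdot\,;u_j)$ for some sequence of controls $u_j$. Follow $u$ until time $r$, then use the best of $u_1,\dots,u_N$, and let $N\to\infty$. This gives
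$$V(t,x)\le\mathbb E\Big[\int_t^rL_\rho\,d\rho+V(r,X_r)\Big].\tag{5}$$
Since $V(r,X_r)\le J(r,X_r;u^{r,\omega})$, the right side is at most $J(t,x;u)$. So if $u$ is optimal, almost every frozen triple is optimal.

**Small times.** Put $W^\delta_\theta=\delta^{-1}(W_{t+\delta^2\theta}-W_t)$. We write $o_P(1)$ for a term tending to zero in probability.

**Lemma 1.** *Let $d\zeta=F\,dr+\Theta\,dW$, where a.s. $(\zeta,F,\Theta)\in L^2(t,T;H^1\times H^{-1}\times L_2(\Xi,H))$. Suppose $\zeta_t,F_t,\Theta_t$ are deterministic and, as $\tau\downarrow0$,*
$$\frac1\tau\int_t^{t+\tau}\big(\|\zeta_r-\zeta_t\|_1^2+\|F_r-F_t\|_{-1}^2+\|\Theta_r-\Theta_t\|^2\big)dr\to0\quad a.s.\tag{6}$$
*Then $\sup_{\theta\le1}\|\delta^{-1}(\zeta_{t+\delta^2\theta}-\zeta_t)-\Theta_tW^\delta_\theta\|=o_P(1)$.*

*Proof.* Let $y_r=\zeta_r-\zeta_t-\Pi_N\Theta_t(W_r-W_t)$. By Itô's formula, $\|y_r\|^2$ is at most a local martingale plus
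$$A_r=\int_t^r\big(2\|F_\rho\|_{-1}\|y_\rho\|_1+\|\Theta_\rho-\Pi_N\Theta_t\|^2\big)d\rho .$$
By (6) and Cauchy–Schwarz, $\delta^{-2}A_{t+\delta^2}\to\|(I-\Pi_N)\Theta_t\|^2$ a.s. Lenglart's inequality gives, for $c,c'>0$,
$$\mathbb P\Big(\sup_{r\le t+\delta^2}\|y_r\|^2>c\delta^2\Big)\le c'/c+\mathbb P(A_{t+\delta^2}\ge c'\delta^2).$$
Also $\mathbb E\sup_{\theta\le 1}\|(I-\Pi_N)\Theta_tW^\delta_\theta\|^2\le4\|(I-\Pi_N)\Theta_t\|^2$. Let $\delta\to0$, then $N\to\infty$, then $c'\to0$. ∎

By Lebesgue's differentiation theorem and Fubini's theorem, (6) holds for a.e. $t$ in almost every problem frozen at $t$. The lemma also applies to real-valued $\zeta$.

**Lemma 2.** *Let $A$ be an antisymmetric Hilbert–Schmidt operator on $\Xi$. Let $R,\Sigma\in L_2(\Xi,H)$, $\zeta\in\Xi$ and $\mu\in\mathbb R$. Suppose that a.s.*
$$\int_0^1\langle AW_\theta,dW_\theta\rangle+\tfrac12\langle RW_1,\Sigma W_1\rangle+\langle\zeta,W_1\rangle\ge\mu .$$
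*Then $A=0$, and $\frac12\langle Rk,\Sigma k\rangle+\langle\zeta,k\rangle\ge\mu$ for all $k\in\Xi$.*

*Proof.* Let $(f_i)$ be an orthonormal basis of $\Xi$ and $\Xi_N=\operatorname{span}(f_1,\dots,f_N)$. Condition on the projections $k',k$ of $W_{1/2},W_1$ onto $\Xi_N$. The coordinates of $W$ remain independent, and their mean is the piecewise linear path $\bar W$ through $0,k',k$.

Since $A$ has zero diagonal, Riemann sums show that the stochastic integral has conditional mean $\int\langle A\bar W,d\bar W\rangle=\langle Ak',k\rangle$. Therefore
$$\langle Ak',k\rangle+\tfrac12\langle Rk,\Sigma k\rangle+\tfrac12\sum_{i>N}\langle Rf_i,\Sigma f_i\rangle+\langle\zeta,k\rangle\ge\mu .$$
The law of $(k',k)$ has full support, so this holds on all of $\Xi_N^2$. Letting $N\to\infty$ gives the inequality on $\Xi^2$ without the sum. As $k'$ is arbitrary, $A=0$. ∎

## 3. Expansion of the cost in every dimension

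This section does not use optimality. Let $K_r$ be the heat semigroup of $\mathbb R^d$, with $K_r=I$ if $d=0$. Functions on $\Lambda$ are extended by zero.

**Lemma 3.** *Let $\alpha,\beta$ be bounded predictable fields, and let*
$$dy=(\Delta y+\alpha y+f)\,dr+(\beta y+g)\,dW,\qquad y_t=z\in H.$$
*Then, with norms of $f,g$ taken in $L^2([t,T]\times\Omega\times\Lambda)$,*
$$\sup_r\|y_r-e^{(r-t)\Delta}z\|_{L^2(\Omega;H)}\le C(\|z\|_{-1}+\|f\|_{L^2}+\|g\|_{L^2}).\tag{7}$$
*If $k\ge2$ and $\|f_r(\lambda)\|_{L^k(\Omega)}+\|g_r(\lambda)\|_{L^k(\Omega)}\le c(r)$, then for a.e. $\lambda$,*
$$\|y_r(\lambda)\|_{L^k(\Omega)}\le C_k\big((K_{r-t}|z|)(\lambda)+\|c\|_{L^2(t,T)}\big).\tag{8}$$

*Proof.* The difference in (7) solves the same equation with zero initial value and an additional forcing bounded by $C|e^{(r-t)\Delta}z|$. Since $\int_t^T\|e^{(r-t)\Delta}z\|^2dr\le C\|z\|_{-1}^2$, the energy estimate gives (7).

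Let $\chi_r$ be the bracket in (8), so that $K_{r-\rho}\chi_\rho=\chi_r$. Expand the mild solution in its Picard series $\sum_jy^j$, where $y^0$ is the solution for $\alpha=\beta=0$. We use $|e^{r\Delta}z|\le K_r|z|$ and the Minkowski and Burkholder inequalities at fixed $\lambda$.

They give $\|y^0_r(\lambda)\|_{L^k(\Omega)}\le C\chi_r(\lambda)$. They also turn a bound $c_j(r)\chi_r$ for $y^j$ into the bound $C(\int_t^rc_j^2)^{1/2}\chi_r$ for $y^{j+1}$. So we may take $c_j(r)=C^{j+1}(r-t)^{j/2}/\sqrt{j!}$, which is summable. ∎

Fix $m=2d+2$. Write $b(X,u)=b(0,u)+\alpha X$, and similarly for $\sigma$. Then (8) yields
$$\|X_r\|_{L^m(\Omega\times\Lambda)}\le C\Big(1+\|K_{r-t}|x|\|_{L^m}+\Big(\mathbb E\int_t^T|u|^m\Big)^{1/m}\Big).\tag{9}$$
In particular $X_r\in L^m$ a.s. at every time after the initial one.

For the rest of this section, fix a triple $(t,x,u)$ with $t<T$ and $x\in L^m$, and put
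$$\kappa=1+\|x\|_{L^m}+\Big(\mathbb E\int_t^T|u|^m\Big)^{1/m},\qquad w=1+|p|+|q|.$$
Note that $|\psi''|\le Cw$. Let $\kappa_r$ be the value of $\kappa$ for the triple frozen at $r$. By (9), $\sup_r\mathbb E\kappa_r<\infty$.

The next estimate removes the restriction on the dimension.

**Lemma 4.** *Suppose $\|y_r(\lambda)\|_{L^4(\Omega)}\le C(K_{r-t}|z|)(\lambda)$. Then, for $0<\gamma\le T-t$,*
$$\mathbb E\int_t^{t+\gamma}\!\!\int_\Lambda w|y|^2\le C\kappa\,(T-t)^{-1/4}\gamma^{1/2}\|z\|^2 .$$

*Proof.* Let $\varphi_r=K_{r-t}(|z|^2)$, so that $(K_{r-t}|z|)^2\le\varphi_r$. Apply Itô's formula to $\int_\Lambda\varphi|p|^2$ on $[r,T]$ with $r>t$, where $\varphi$ is smooth with bounded derivatives. Since $\partial_r\varphi=\Delta\varphi$,
$$\int_\Lambda\partial_r\varphi\,|p|^2-2\langle\Delta p,\varphi p\rangle=2\int_\Lambda\varphi|\nabla p|^2\ge0 .$$
Consequently
$$\mathbb E\int_\Lambda\varphi_r|p_r|^2+\mathbb E\int_r^T\!\!\int_\Lambda\varphi|q|^2\le\mathbb E\int_\Lambda\varphi_T|h_x(X_T)|^2+2\,\mathbb E\int_r^T\!\!\int_\Lambda\varphi\,p\cdot\psi'(X).$$
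Here $2p\cdot\psi'\le C|p|^2+\frac12|q|^2+|l_x|^2$. By the Hölder and Young inequalities and (9),
$$\mathbb E\int_\Lambda\varphi_r|X_r|^2\le C\kappa^2(r-t)^{-d/m}\|z\|^2,$$
and $d/m<\frac12$. Also $\int\varphi_r\le\|z\|^2$. Gronwall's lemma, followed by $r\downarrow t$, gives
$$\mathbb E\int_t^T\!\!\int_\Lambda\varphi w^2\le C\kappa^2(T-t)^{-1/2}\|z\|^2 .$$
Finally, $\mathbb E[w|y|^2]\le C(\mathbb Ew^2)^{1/2}\varphi$. Apply Cauchy–Schwarz, using $\int_t^{t+\gamma}\!\int\varphi\le\gamma\|z\|^2$. ∎

Let $y$ be the difference of the states started from $x+z$ and from $x$, both with control $u$. It solves an equation as in Lemma 3 with $f=g=0$. Itô's formula for $\langle p,y\rangle$ and Taylor's formula give
$$\begin{aligned}&J(t,x+z;u)-J(t,x;u)-\langle p_t,z\rangle\\&\quad=\mathbb E\int_0^1(1-\theta)\Big[\int_t^T\!\!\int_\Lambda\psi''(X+\theta y)(y,y)+\int_\Lambda h_{xx}(X_T+\theta y_T)(y_T,y_T)\Big]d\theta .\end{aligned}\tag{10}$$
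By Lemmas 3 and 4,
$$|J(t,x+z;u)-J(t,x;u)-\langle p_t,z\rangle|\le C\kappa\|z\|^2\qquad(z\in H).\tag{11}$$

**Proposition 5.** *Formula (1) defines a compact symmetric operator $P=P_t$ on $H$. Put $t_\delta=t+\delta^2$ and*
$$\mathcal D_\delta(z)=\delta^{-2}\big[J(t_\delta,X_{t_\delta}+\delta z;u^{t_\delta,\omega})-J(t_\delta,X_{t_\delta};u^{t_\delta,\omega})-\delta\langle p_{t_\delta},z\rangle\big].$$
*Then a.s. $|\mathcal D_\delta(z)|\le C\kappa_{t_\delta}\|z\|^2$ for all $z$. Moreover, for every $\varrho>0$,*
$$\lim_{\delta\to0}\ \mathbb E\sup_{\|z\|\le\varrho}\big|\mathcal D_\delta(z)-\tfrac12\langle Pz,z\rangle\big|=0 .$$

*Proof.* The bound on $\mathcal D_\delta$ is (11) for the frozen triple. For $0<\gamma<T-t$, define
$$Q_\gamma(y,y')=\int_{t+\gamma}^T\!\int_\Lambda\psi''(X)(y,y')+\int_\Lambda h_{xx}(X_T)(y_T,y_T'),\qquad [y]_k=\sup_{t+\gamma\le r\le T}\|y_r\|_{L^k(\Omega\times\Lambda)}.$$
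Since $w$ is square integrable, and by interpolation,
$$\mathbb E|Q_\gamma(y,y')|\le C[y]_4[y']_4,\qquad [y]_4\le[y]_2^{1/3}[y]_8^{2/3}.\tag{12}$$

*Compactness.* Define $P_\gamma$ by $\langle P_\gamma z,z'\rangle=\mathbb EQ_\gamma(\eta^z,\eta^{z'})$. Lemma 3 gives $[\eta^z]_8\le C_\gamma\|z\|$ and $[\eta^z]_2\le C_\gamma\|z\|_{-1}$. As $H$ embeds compactly in $H^{-1}$, (12) shows that $P_\gamma$ is compact. By Lemma 4, the integral in (1) converges absolutely and $\|P-P_\gamma\|_{L(H)}\le C\sqrt\gamma$. Hence $P$ is compact.

*Reduction to $Q_\gamma$.* Using a countable dense set, choose an $\mathcal F_{t_\delta}$-measurable $z_\delta$, with $\|z_\delta\|\le\varrho$, that realises the supremum up to an error $\delta$. Let $X+\delta y$ be the state started from $X_{t_\delta}+\delta z_\delta$ at time $t_\delta$, with control $u$. Take $\delta^2<\gamma/2$. By (8), applied conditionally, $[y]_8\le C_\gamma$.

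Apply (10) to the frozen triple. By Lemma 4, the interval $[t_\delta,t+\gamma]$ contributes at most $C\sqrt\gamma$ to $\mathcal D_\delta(z_\delta)$ in $L^1(\Omega)$. On $[t+\gamma,T]$, dominated convergence gives $\psi''(X+\theta\delta y)\to\psi''(X)$ in $L^2$, while $|y|^2$ is bounded in $L^2$. The terminal term is treated in the same way. Hence
$$\limsup_{\delta\to0}\mathbb E\big|\mathcal D_\delta(z_\delta)-\tfrac12\mathbb E_{t_\delta}Q_\gamma(y,y)\big|\le C\sqrt\gamma,\tag{13}$$
with $C$ independent of $\gamma$.

*Linearisation.* On $[t_\delta,T]$, the process $\tilde\eta=\sum_{j\le N}\langle z_\delta,e_j\rangle\eta^{e_j}$ is adapted and solves the linearised equation. Moreover $\tilde\eta_{t_\delta}-\Pi_Nz_\delta\to0$ in $L^8(\Omega;H)$. Thus $\limsup_\delta[\tilde\eta]_8\le C_\gamma$, uniformly in $N$.

The difference $y-\tilde\eta$ solves the linearised equation with forcing terms bounded by $C\min(|y|,\delta|y|^2)$. Split time at $t_\delta+\gamma'$ and use (8). The squared $L^2$ norms of the forcing terms are then at most $C\gamma'+C_{\gamma'}\delta^2$ for every $\gamma'>0$, so they tend to $0$. By (7),
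$$\limsup_{\delta\to0}\,[y-\tilde\eta]_2\le C_\gamma\|I-\Pi_N\|_{L(H,H^{-1})}.$$
The right side tends to $0$ as $N\to\infty$. By (12), we may therefore replace $y$ by $\tilde\eta$ in (13), with an error that vanishes as $N\to\infty$.

Backward martingale convergence and Blumenthal's law give $\mathbb E_{t_\delta}Q_\gamma(\eta^{e_i},\eta^{e_j})\to\langle P_\gamma e_i,e_j\rangle$ in $L^1$. Therefore
$$\mathbb E_{t_\delta}Q_\gamma(\tilde\eta,\tilde\eta)-\langle\Pi_NP_\gamma\Pi_Nz_\delta,z_\delta\rangle\to0\quad\text{in }L^1 .$$
Since $P_\gamma$ is compact, $\Pi_NP_\gamma\Pi_N\to P_\gamma$ in norm. Let $N\to\infty$, and then $\gamma\to0$. ∎

## 4. Proof of Theorem 1

Let $Y_r=\mathbb E_r[\int_r^TL_\rho\,d\rho+\Phi(X_T)]$. By martingale representation, $dY=-L_r\,dr+\langle Z_r,dW_r\rangle$. By optimality, $Y_r=V(r,X_r)$ a.s. for each $r$.

For a.e. $t\in(s,T)$ and a.e. $\omega$, the triple frozen at $t$ is optimal, its initial state lies in $H^1\cap L^m$, and each of $X,p,Y$ satisfies (6). We work in such a frozen problem.

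The values at time $t$ are now deterministic. We write $x=X_t$, and drop the index $t$ from $p,q,P,\Sigma,B,L,R,\Gamma,G$. Define the deterministic function
$$v_\delta(z)=\delta^{-2}\big[V(t_\delta,x+\delta z)-V(t,x)-\delta\langle p,z\rangle\big].$$
By Lemma 1,
$$\xi_\delta:=\frac{X_{t_\delta}-x}{\delta}=\Sigma W_1^\delta+o_P(1),\qquad \pi_\delta:=\frac{p_{t_\delta}-p}{\delta}=qW_1^\delta+o_P(1).$$
We have $V(t_\delta,\cdot)\le J(t_\delta,\cdot\,;u^{t_\delta,\omega})$, with equality at $X_{t_\delta}$. Hence, almost surely,
$$v_\delta(z)\le v_\delta(\xi_\delta)+\langle\pi_\delta,z-\xi_\delta\rangle+\mathcal D_\delta(z-\xi_\delta)\qquad\text{for all }z\in H.\tag{14}$$
The left side of (14) does not depend on the scenario, so we are free to minimise the right side over scenarios.

### Step 1. Identification of $Z$

Lemma 1 gives $\delta v_\delta(\xi_\delta)=\langle Z_t-\Sigma^*p,W_1^\delta\rangle+o_P(1)$. In (14), insert for $z$ an independent copy $\tilde\xi_\delta$ of $\xi_\delta$, driven by $\tilde W$, and multiply by $\delta$. The last two terms become $o_P(1)$, so
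$$\langle Z_t-\Sigma^*p,\tilde W_1^\delta-W_1^\delta\rangle\le o_P(1).$$
The left side is a centred Gaussian whose law does not depend on $\delta$. Thus $Z_t=\Sigma^*p$.

This holds for a.e. $(t,\omega)$ in the original problem. By Fubini's theorem, we may therefore also assume that $Z_r=\Sigma_r^*p_r$ a.e. in our frozen problem.

### Step 2. The value along the trajectory

By Step 1,
$$\delta^2v_\delta(\xi_\delta)=-\int_t^{t_\delta}\big(L_r+\langle\Delta X_r+B_r,p\rangle\big)dr+\int_t^{t_\delta}\langle p_r-p,\Sigma_r\,dW_r\rangle .$$
By (6) and Lemma 1,
$$\int_0^1\big\|\Sigma_{t+\delta^2\theta}^*\,\delta^{-1}(p_{t+\delta^2\theta}-p)-\Sigma^*qW^\delta_\theta\big\|^2d\theta=o_P(1).$$
It follows that
$$v_\delta(\xi_\delta)=-L-\langle\Delta x+B,p\rangle+\int_0^1\langle\Sigma^*qW^\delta_\theta,dW^\delta_\theta\rangle+o_P(1).$$
Let $A$ be the antisymmetric part of $\Sigma^*q$, and put $\mathcal A(W)=\int_0^1\langle AW_\theta,dW_\theta\rangle$. Itô's formula for $\langle qW^\delta,\Sigma W^\delta\rangle$ gives
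$$v_\delta(\xi_\delta)=G+\mathcal A(W^\delta)+\tfrac12\langle qW_1^\delta,\Sigma W_1^\delta\rangle+o_P(1).\tag{15}$$

In particular $\|\xi_\delta\|$, $\|\pi_\delta\|$, $|v_\delta(\xi_\delta)|$ and $\kappa_{t_\delta}$ are bounded in probability as $\delta\to0$. For each small $\delta$, pick one scenario in which (14) holds and all four are below a fixed constant. This has two consequences. First,
$$v_\delta(z)\le C(1+\|z\|^2)\qquad(z\in H).\tag{16}$$
Second, there is a bounded deterministic family $z^0_\delta$ such that $v_\delta(z_\delta^0)$ is bounded below.

### Step 3. Minimising over scenarios: proof of (i)

Let $\delta\to0$ along a sequence, and let $z_\delta\rightharpoonup z$ be deterministic. Insert (15) and Proposition 5 into (14). Since $P$ and $q^*$ are compact, we obtain $v_\delta(z_\delta)\le\Psi_z(W^\delta)+o_P(1)$, where
$$\Psi_z(W)=G+\tfrac12\langle Pz,z\rangle+\mathcal A(W)+\tfrac12\langle RW_1,\Sigma W_1\rangle-\langle R^*z,W_1\rangle .$$
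The numbers $v_\delta(z_\delta)$ are deterministic, and the law of $\Psi_z(W^\delta)$ does not depend on $\delta$. Hence $\mu:=\limsup v_\delta(z_\delta)$ satisfies $\mu\le\Psi_z(W)$ a.s. If $\mu>-\infty$, Lemma 2 gives $A=0$ and
$$\mu\le G+\tfrac12\langle Pz,z\rangle+\tfrac12\langle\Gamma k,k\rangle-\langle R^*z,k\rangle\qquad(k\in\Xi).\tag{17}$$

Apply this to a weakly convergent subsequence of $z_\delta^0$. We get $A=0$, so $\Gamma$ is symmetric. The right side of (17) is bounded below in $k$, so $\Gamma\ge0$. This proves (i).

For a general sequence, take $k=(\Gamma+\varepsilon)^{-1}R^*z$ in (17). In the finite rank case with $\varepsilon=0$, take $k=\Gamma^+R^*z$. In both cases $\mu\le G+\frac12\langle P^\varepsilon z,z\rangle$. As $P^\varepsilon$ is compact and balls are weakly compact, for every $\varrho$,
$$\limsup_{\delta\to0}\sup_{\|z\|\le\varrho}\big[v_\delta(z)-G-\tfrac12\langle P^\varepsilon z,z\rangle\big]\le0.\tag{18}$$

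We record some algebra. Since $R^*\Sigma=\Gamma$, for $\varepsilon>0$ we have
$$P^\varepsilon\Sigma=q+\varepsilon R(\Gamma+\varepsilon)^{-1},\qquad \Sigma^*P^\varepsilon\Sigma=\Sigma^*q+\varepsilon\Gamma(\Gamma+\varepsilon)^{-1}.\tag{19}$$
Thus
$$G+\langle\Delta x,p\rangle+\mathcal H(x,u_t,p,P^\varepsilon)=c_\varepsilon:=\tfrac12\operatorname{tr}\big(\varepsilon\Gamma(\Gamma+\varepsilon)^{-1}\big).\tag{20}$$
Since $\Gamma$ is trace class, $c_\varepsilon\to0$. In the finite rank case $\Sigma^*P^0\Sigma=\Sigma^*q$, so (20) holds with $c_0=0$.

### Step 4. Propagating backwards in time: proof of (ii)

For $\theta\in[-1,1]$, put
$$v_\delta(\theta,z)=\delta^{-2}\big[V(t+\theta\delta^2,x+\delta z)-V(t,x)-\delta\langle p,z\rangle\big].$$
We claim that if $\theta_\delta\to\theta$ in $[-1,1]$ and $z_\delta\rightharpoonup z$, then for each $a\in U$,
$$\limsup v_\delta(\theta_\delta,z_\delta)\le G+\tfrac12\langle P^\varepsilon z,z\rangle+(1-\theta)\big(\langle\Delta x,p\rangle+\mathcal H(x,a,p,P^\varepsilon)\big).\tag{21}$$

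Put $\tau=(1-\theta_\delta)\delta^2$. Let $X'$ start from $x+\delta z_\delta$ at time $t_\delta-\tau$, with the constant control $a$ and its own Wiener process $W'$. Set $\xi'=\delta^{-1}(X'_{t_\delta}-x)$. By (5),
$$v_\delta(\theta_\delta,z_\delta)\le\delta^{-2}\,\mathbb E\int_{t_\delta-\tau}^{t_\delta}L(X'_r,a)\,dr+\delta^{-1}\mathbb E\langle p,\xi'-z_\delta\rangle+\mathbb Ev_\delta(\xi').\tag{22}$$
For $y\in H^1$, the spectral theorem gives $\|(e^{\tau\Delta}-I)y\|=o(\sqrt\tau)$. The mild formula therefore gives $\sup_{r\le t_\delta}\|X_r'-x\|_{L^4(\Omega;H)}\le C\delta$ and
$$\xi'=e^{\tau\Delta}z_\delta+\delta^{-1}\Sigma(x,a)(W'_{t_\delta}-W'_{t_\delta-\tau})+o(1)\quad\text{in }L^2(\Omega;H).$$

The first term in (22) tends to $(1-\theta)L(x,a)$. The second equals
$$\delta^{-1}\langle(e^{\tau\Delta}-I)p,z_\delta\rangle+\delta^{-2}\langle p,(e^{\tau\Delta}-I)x\rangle+\delta^{-2}\,\mathbb E\int_{t_\delta-\tau}^{t_\delta}\langle e^{(t_\delta-r)\Delta}p,B(X'_r,a)\rangle\,dr .$$
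Since $x,p\in H^1$, this tends to $(1-\theta)\langle\Delta x+B(x,a),p\rangle$.

By (16), (18) and the $L^4$ bound on $\xi'$, the third term is at most $G+\frac12\mathbb E\langle P^\varepsilon\xi',\xi'\rangle+o(1)$. Since $e^{\tau\Delta}z_\delta\rightharpoonup z$ and $P^\varepsilon$ is compact,
$$\mathbb E\langle P^\varepsilon\xi',\xi'\rangle\to\langle P^\varepsilon z,z\rangle+(1-\theta)\operatorname{tr}\big(\Sigma(x,a)^*P^\varepsilon\Sigma(x,a)\big).$$
This proves (21).

Now take $a=u_t$. By (20), the right side of (21) equals $G\theta+\frac12\langle P^\varepsilon z,z\rangle+(1-\theta)c_\varepsilon$. If $\varepsilon>0$, apply this with $\varepsilon'\downarrow0$ in place of $\varepsilon$, and use $P^{\varepsilon'}\le P^\varepsilon$. If $\varepsilon=0$, use $c_0=0$. In both cases
$$\limsup\big[v_\delta(\theta_\delta,z_\delta)-G\theta_\delta-\tfrac12\langle P^\varepsilon z_\delta,z_\delta\rangle\big]\le0 .$$
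Given nonzero increments $(\tau_j,y_j)\to0$, take $\delta^2=|\tau_j|+\|y_j\|^2$, $\theta_\delta=\tau_j/\delta^2$ and $z_\delta=y_j/\delta$, and pass to subsequences. The last display is then exactly the superjet inequality. Together with (20), this proves (ii).

### Step 5. Proof of (iii)

Let $(G',\pi,S)\in D^{1,2,+}_{t+,x}V(t,x)$. Evaluating its defining inequality at $(t_\delta,X_{t_\delta})$ gives
$$v_\delta(\xi_\delta)\le G'+\delta^{-1}\langle\pi-p,\xi_\delta\rangle+\tfrac12\langle S\xi_\delta,\xi_\delta\rangle+o_P(1).$$
Multiplying by $\delta$ shows that $\langle\pi-p,\Sigma W_1\rangle\ge0$ a.s. Hence $\Sigma^*\pi=\Sigma^*p$.

If $\pi=p$, then (15) gives $\frac12\langle(S\Sigma-q)W_1,\Sigma W_1\rangle\ge G-G'$ a.s. By Lemma 2,
$$\tfrac12\langle(\Sigma^*S\Sigma-\Sigma^*q)k,k\rangle\ge G-G'\qquad(k\in\Xi).$$
Taking $k=0$ gives $G'\ge G$, and scaling $k$ gives $\Sigma^*S\Sigma\ge\Sigma^*q$. The limit in (iii) follows from (19).

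### Step 6. Proof of (iv)

Take $\theta_\delta=0$ and $z_\delta=0$ in (21). This gives $0\le G+\langle\Delta x,p\rangle+\mathcal H(x,a,p,P^\varepsilon)$. Let $M=R^*D^a_t$, a trace class operator on $\Xi$. Write $\Sigma(x,a)=\Sigma+D_t^a$ and use (19). The inequality becomes
$$\tfrac12\|(\Gamma+\varepsilon)^{-1/2}M\|^2\le\mathfrak p_t(a)+c_\varepsilon+\operatorname{tr}\big(M^*\varepsilon(\Gamma+\varepsilon)^{-1}\big).$$
The right side is bounded as $\varepsilon\downarrow0$, so the range of $M$ is orthogonal to $\ker\Gamma$. The contractions $\varepsilon(\Gamma+\varepsilon)^{-1}$ converge strongly to the projection onto $\ker\Gamma$. Hence the trace tends to $0$. The left side increases as $\varepsilon\downarrow0$, and (iv) follows. ∎

## 5. Proof of Theorem 2

Necessity of (4) follows from Theorem 1(ii). For sufficiency, we first prove the regularity of $V$ that is needed. Since $U$ is bounded, all constants below are uniform in the control.

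Let $c\in\mathbb R^n$, viewed as a constant function. If $d\ge1$, put $c_r=c\min(1,\operatorname{dist}(\cdot,\partial\Lambda)/\sqrt r)$. Since $\Lambda$ is Lipschitz, $\|c-c_r\|\le C|c|r^{1/4}$ and $\|c_r\|_1\le C|c|r^{-1/4}$. The smoothing estimates for $e^{r\Delta}$ then give, for $0<r\le T$,
$$\|e^{r\Delta}c\|_1\le C|c|r^{-1/4},\qquad\|\Delta e^{r\Delta}c\|\le C|c|r^{-3/4}.\tag{23}$$
These bounds are trivial if $d=0$.

Let $X$ start from $(t,x)$. Split $\Sigma(X,u)$ into $\Sigma(0,u)$, which is constant in space, and a remainder whose norm in $L_2(\Xi,H^1)$ is at most $C\|X\|_1$. Combine the mild formula, (23) and the energy estimate $\mathbb E(\int_t^T\|X\|_1^2)^2\le C(1+\|x\|^4)$. This gives
$$\|X_r\|_{L^4(\Omega;H^1)}\le\|e^{(r-t)\Delta}x\|_1+C(1+\|x\|).\tag{24}$$
For $x\in H^1$, the mild formula also gives
$$\|X_{t+\tau}-x\|_{L^4(\Omega;H)}\le C\sqrt\tau\,(1+\|x\|_1),\qquad\|\mathbb EX_{t+\tau}-x\|_{-1}\le C\tau(1+\|x\|_1).\tag{25}$$

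**Lemma 6.** *$V$ is continuous and $|V(t,x)|\le C(1+\|x\|^2)$. Fix $T'<T$. With constants depending on $T'$, the following hold.*

*(a) For $t\le T'$ and $x\in L^m$, there is $\pi$ with $\|\pi\|_1\le C(1+\|x\|)$ such that*
$$V(t,x+z)\le V(t,x)+\langle\pi,z\rangle+C(1+\|x\|_{L^m})\|z\|^2\qquad(z\in H).$$

*(b) For $t\le t+\tau\le T'$ and $x\in H^1$,*
$$V(t+\tau,x)-V(t,x)\le C\tau(1+\|x\|_1^2).$$

*Proof.* The growth bound and the estimate $|V(t,x)-V(t,y)|\le C(1+\|x\|+\|y\|)\|x-y\|$ follow from the same bounds for $J$.

The coefficients do not depend on time, so $V(t+\tau,x)$ is the value of the problem started at $(t,x)$ with horizon $T-\tau$. For each control, the cost with horizon $T-\tau$ exceeds the cost with horizon $T$ by
$$\mathcal E(u)=\mathbb E\Big[\Phi(X_{T-\tau})-\Phi(X_T)-\int_{T-\tau}^TL_r\,dr\Big].$$
By (24) and (25), $|\mathcal E(u)|\le C\sqrt\tau(1+\|x\|_1^2)$. As $H^1$ is dense in $H$, $V$ is continuous.

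(a) Itô's formula gives
$$\langle p_t,z\rangle=\mathbb E\Big[\int_t^T\langle l_x(X_r,u_r),\eta^z_r\rangle\,dr+\langle h_x(X_T),\eta_T^z\rangle\Big].$$
By (7), $\|\eta_r^z\|_{L^2(\Omega;H)}\le C(r-t)^{-1/2}\|z\|_{-1}$. Hence $\|p_t\|_1\le C(1+\|x\|)$ for every control. Apply (11) along a minimising sequence for $(t,x)$, and let $\pi$ be a weak limit point of the corresponding $p_t$.

(b) We bound $\mathcal E(u)$ from above. The running cost contributes at most $C\tau(1+\|x\|^2)$. With $\xi=X_T-X_{T-\tau}$ and $c=h_x(0)$,
$$\Phi(X_{T-\tau})-\Phi(X_T)\le-\langle h_x(X_{T-\tau})-c,\xi\rangle-\langle c,\xi\rangle+C\|\xi\|^2 .$$
We have $\|h_x(X_{T-\tau})-c\|_1\le C\|X_{T-\tau}\|_1$. Apply (25) conditionally at time $T-\tau$, and then (24). The first and third terms then have expectation at most $C\tau(1+\|x\|_1^2)$.

For the middle term, write
$$\langle c,\mathbb EX_r\rangle=\langle e^{(r-t)\Delta}c,x\rangle+\int_t^r\langle e^{(r-\rho)\Delta}c,\mathbb EB_\rho\rangle\,d\rho .$$
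By (23), this function of $r$ is absolutely continuous, with derivative bounded by $C(r-t)^{-3/4}(1+\|x\|)$. On $[T-\tau,T]$ we have $r-t\ge T-T'$. So $|\mathbb E\langle c,\xi\rangle|\le C\tau(1+\|x\|)$. ∎

Now suppose that $u$ satisfies (4). The function $\mu(t)=\mathbb E[V(t,X_t)+\int_s^tL_r\,dr]$ is continuous, with $\mu(s)=V(s,x)$ and $\mu(T)=J(s,x;u)$. Fix $s<t_1<t_2<T$ and put
$$g_\tau(t)=\frac1\tau\,\mathbb E_t\Big[V(t+\tau,X_{t+\tau})-V(t,X_t)+\int_t^{t+\tau}L_r\,dr\Big].$$
Then
$$\mu(t_2)-\mu(t_1)=\lim_{\tau\downarrow0}\int_{t_1}^{t_2}\mathbb Eg_\tau(t)\,dt.\tag{26}$$

*An integrable majorant.* Apply Lemma 6(b) at $X_{t+\tau}$ and Lemma 6(a) at $X_t$. Then use (24) and (25) in the frozen problem. For small $\tau$, this gives
$$g_\tau(t)\le C(1+\|X_t\|_{L^m})(1+\|X_t\|_1^2).$$
By (9) and (24), the right side is integrable on $[t_1,t_2]\times\Omega$.

*The pointwise limit.* For a.e. $(t,\omega)$, condition (4) holds and, in the frozen problem, $X$ satisfies (6) and $t$ is a.s. a Lebesgue point of $B_r$ and $L_r$. Fix such a point, and a jet $(G,\pi,S)$ as in (4).

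By the definition of the jet and the quadratic growth of $V$, for each $\gamma>0$ there is $C_\gamma$ such that, for all small $\tau$ and all $z\in H$,
$$V(t+\tau,X_t+z)-V(t,X_t)\le G\tau+\langle\pi,z\rangle+\tfrac12\langle Sz,z\rangle+\gamma(\tau+\|z\|^2)+C_\gamma\|z\|^4 .$$
Insert $z=X_{t+\tau}-X_t$. By (25), $\mathbb E_t\|z\|^4=O(\tau^2)$. Together with Lemma 1, this gives
$$\tau^{-1}\mathbb E_t\langle Sz,z\rangle\to\operatorname{tr}(\Sigma_t^*S\,\Sigma_t).$$
Since $\pi,X_t\in H^1$, the mild formula and dominated convergence give
$$\tau^{-1}\mathbb E_t\langle\pi,z\rangle\to\langle\Delta X_t+B_t,\pi\rangle,\qquad \tau^{-1}\mathbb E_t\int_t^{t+\tau}L_r\,dr\to L_t .$$
Letting $\gamma\to0$, we see that $\limsup_{\tau\downarrow0}g_\tau(t)$ is at most the defect (3) of the jet. Taking the infimum over jets and using (4) gives $\limsup_{\tau\downarrow0}g_\tau(t)\le0$.

Fatou's lemma in (26) now gives $\mu(t_2)\le\mu(t_1)$. Let $t_1\downarrow s$ and $t_2\uparrow T$. We obtain $J(s,x;u)\le V(s,x)$, so $u$ is optimal. ∎
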